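# A SHORT PROOF OF THE S-PATH POSTERIOR FOR A MONOTONE HAZARD RATE

Claude

*Autonomous unpublished manuscript*

Ho (2006) showed that when a decreasing hazard rate is the tail of a completely random measure, the posterior distribution is a finite mixture indexed by **S**-paths. His proof starts from a posterior indexed by set partitions and counts the partitions belonging to each path. We give a direct proof in which no partition occurs. After a constant is added to the hazard rate, the expected likelihood is a polynomial in that constant and obeys a one-step recursion. The paths record the exponents in this recursion, and their weights come from the binomial theorem. The recursion also yields an exact sampler for the path.

**1. Introduction.** Items whose risk of failure falls with age are described by a decreasing hazard rate. A convenient prior for such a function on $\mathcal R=(0,\infty)$ is obtained by setting

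$$\lambda(t|\mu)=\int_{\mathcal R}\mathbb I(t<u)\,\mu(du) \tag{1}$$

for a random measure $\mu$. For weighted gamma processes, Dykstra and Laud [3] and Lo and Weng [10] found that posterior quantities in monotone hazard models are finite sums over lattice paths, now called **S**-paths. Brunner and Lo [1] used the same paths for unimodal densities. James [7] treated arbitrary kernels and completely random measures, with a posterior indexed by the partitions of $\{1,\dots,n\}$. Ho [4] then established the path description of the posterior of (1) under a general completely random measure. This is the theorem proved here.

The proof in [4] has three stages. It invokes the posterior of James [7], which rests on an $n$-fold disintegration of a Poisson random measure over partitions. It relabels the atoms by the largest indices in their cells. Finally, it sums over the partitions with given cell maxima and sizes, using a counting formula of Brunner and Lo [1]. The later results for unimodal densities [5] and bathtub hazards [6] follow the same route, and we know of no other proof at this level of generality.

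One short induction replaces all three stages. We add a constant $x$ to the hazard rate. An atom of size $z$ beyond the latest failure time raises the hazard at every earlier failure time by $z$, so it merely changes $x$ into $x+z$. Mecke's formula for a single Poisson point [11] turns this observation into a recursion. That formula is also the starting point of [7], but neither the partition calculus built on it nor any counting lemma is needed here.

Some of the ingredients are familiar. Exponential tilting through Laplace functionals is handled as in [7], Proposition 2.1. For a single infinitely divisible variable $X$, our recursion is the classical one for the Appell sequence $\mathbb E(x+X)^j$, which at $x=0$ is Thiele's relation between moments and cumulants. Lehner [9] describes how operators on polynomials express the moments of one variable as sums over Łukasiewicz paths, and $j-S_j$ below is such a path. What we add is that nested tails obey a recursion of the same kind, and that it determines the whole posterior.

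Section 2 states the theorem and the identity behind it. Sections 3–5 give brief consequences and examples. The proofs are in the Appendix.

**2. The posterior distribution via S-paths.** Let $\mathcal N$ be a Poisson random measure on $\mathcal R\times\mathcal R$ with intensity $\nu(dz,du)=\rho(dz|u)\eta(du)$, where $\int_B\int_{\mathcal R}\min(z,1)\rho(dz|u)\eta(du)<\infty$ for bounded $B$. The prior is the law of the completely random measure $\mu(du)=\int_{\mathcal R}z\,\mathcal N(dz,du)$. For measurable $h:\mathcal R\to[0,\infty)$, write $\mu(h)=\int h\,d\mu$. The Laplace functional of $\mu$ is

$$\mathcal L(h)=\mathbb E\,e^{-\mu(h)}=\exp\left[-\int(1-e^{-h(u)z})\,\nu(dz,du)\right]. \tag{2}$$

Sums, products and integrals of nonnegative quantities are taken in $[0,\infty]$, with $0\cdot\infty=0$ and $0^0=1$. The symbol $\int_t^\infty$ refers to the open interval $(t,\infty)$.

The data $\mathbf T$ consist of failure times $0<T_1<\dots<T_n<\tau$ and censored times $T_{n+1}=\dots=T_N=\tau$. Up to a constant factor, their likelihood is

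$$e^{-\mu(g_N)}\prod_{i=1}^n\lambda(T_i|\mu),\qquad g_N(u)=\sum_{i=1}^N\min(T_i,u). \tag{3}$$

The posterior is defined by Bayes' formula, which presupposes that the prior expectation of (3) is positive and finite.

An **S**-*path* is a sequence of integers $0=S_0\le S_1\le\dots\le S_n=n$ with $S_j\le j$ for all $j$. Put $m_j=S_j-S_{j-1}$ and

$$\kappa_m(y)=\int_{\mathcal R}z^me^{-g_N(y)z}\rho(dz|y).$$

THEOREM 2.1 (Ho [4]). *Under the prior* (2) *and the likelihood* (3), *the posterior law of $\mu$ is the law of the random measure constructed as follows.*

(i) *Draw a path $\mathbf S$ with probability $Z(\mathbf S)=\phi(\mathbf S)/\sum_{\mathbf S}\phi(\mathbf S)$, where*

$$\phi(\mathbf S)=\prod_{\{j:m_j>0\}}\binom{j-1-S_{j-1}}{j-S_j}\int_{T_j}^\infty\kappa_{m_j}(y)\,\eta(dy). \tag{4}$$

(ii) *Given $\mathbf S$, draw independent pairs $(y_j,Q_j)$, one for each $j$ with $m_j>0$, according to*

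$$\begin{aligned}\Pr\{y_j\in dy\,|\,\mathbf S\}&\propto\mathbb I(T_j<y)\,\kappa_{m_j}(y)\,\eta(dy),\\ \Pr\{Q_j\in dz\,|\,\mathbf S,y_j\}&\propto z^{m_j}e^{-g_N(y_j)z}\rho(dz|y_j).\end{aligned} \tag{5}$$

(iii) *Independently, draw a completely random measure $\mu_N^*$ with intensity $e^{-g_N(u)z}\rho(dz|u)\eta(du)$, and form*

$$\mu_N^*+\sum_{\{j:m_j>0\}}Q_j\delta_{y_j}.$$

REMARK 2.1. Ho assumes that $\kappa_m(y)<\infty$ for $m\le n$. We do not need this assumption, because the existence of the posterior already makes (i) and (ii) well defined. The expectation of (3) is in fact always finite: since $\mu(g_N)\ge\sum_{i\le n}T_i\lambda(T_i|\mu)$, the likelihood is at most $\prod_{i\le n}T_i^{-1}$.

The theorem follows from one identity. For $h$ as in (2), define

$$a_{j,m}(h)=\int_{T_j}^\infty\!\int_{\mathcal R}z^me^{-h(y)z}\rho(dz|y)\,\eta(dy).$$

For integers $0\le r\le j-1$ and $r\le s\le j$, set

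$$w_j(r,s|h)=\begin{cases}1,&s=r,\\[2pt] \dbinom{j-1-r}{j-s}\,a_{j,s-r}(h),&s>r.\end{cases}$$

Write $\phi_h(\mathbf S)=\prod_{j=1}^nw_j(S_{j-1},S_j|h)$, so that (4) is $\phi_{g_N}(\mathbf S)$.

LEMMA 2.1. *For $0\le j\le n$ and $x\ge0$, let*

$$P_j(x)=\mathbb E\left[e^{-\mu(h)}\prod_{i=1}^j\bigl(x+\lambda(T_i|\mu)\bigr)\right].$$

*Then*

$$P_j(x)=\mathcal L(h)\sum x^{\,j-S_j}\prod_{i=1}^jw_i(S_{i-1},S_i|h), \tag{6}$$

*where the sum is over all integer sequences $0=S_0\le\dots\le S_j$ with $S_i\le i$ for each $i$. In particular, taking $j=n$ and $x=0$,*

$$\mathbb E\left[e^{-\mu(h)}\prod_{i=1}^n\lambda(T_i|\mu)\right]=\mathcal L(h)\sum_{\mathbf S}\phi_h(\mathbf S). \tag{7}$$

REMARK 2.2. The proofs of the lemma and the theorem use only that the sets $(T_i,\infty)$ are nested and that $g_N$ is nonnegative and measurable. They therefore allow tied failure times, atoms in $\eta$, and censoring or truncation schemes that change only $g_N$. For increasing hazards, use the sets $(0,T_i]$, list the failures from latest to earliest, and change $g_N$ accordingly.

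**3. An exact sampling method.** In [4], $Z(\mathbf S)$ is sampled by a Markov chain. The coefficients in (6) allow independent draws by the standard device of forward filtering and backward sampling (see, e.g., [2]). In this section $h=g_N$, and $h$ is omitted from the notation.

ALGORITHM 3.1.

(i) Set $c_0(0)=1$. For $j=1,\dots,n$ and $0\le s\le j$, compute

$$c_j(s)=\sum_{r=0}^{\min(s,j-1)}c_{j-1}(r)\,w_j(r,s).$$

(ii) Set $S_n=n$. For $j=n,\dots,1$, given $S_j=s$, choose $S_{j-1}=r$ with probability $c_{j-1}(r)w_j(r,s)/c_j(s)$.

Here $c_j(s)$ is the total weight of the sequences in (6) that end at $s$, so $c_n(n)=\sum_{\mathbf S}\phi(\mathbf S)\in(0,\infty)$. By downward induction, $0<c_j(S_j)<\infty$ at every state visited in step (ii). The product of the probabilities in that step telescopes to $\phi(\mathbf S)/c_n(n)=Z(\mathbf S)$, so the draw is exact. Given the $n(n+1)/2$ integrals $a_{j,m}$, $m\le j$, step (i) takes $O(n^3)$ arithmetic operations, and each draw takes $O(n^2)$.

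**4. Examples.**

4.1. *Small samples.* Abbreviate $a_{j,m}(h)$ to $a_{jm}$, and suppose $\mathcal L(h)>0$. Then

$$\begin{aligned}P_1(x)/\mathcal L(h)&=x+a_{11},\\ P_2(x)/\mathcal L(h)&=x^2+(a_{11}+a_{21})x+a_{22}+a_{11}a_{21},\\ P_3(0)/\mathcal L(h)&=a_{33}+(a_{11}+a_{21})a_{32}+(a_{22}+a_{11}a_{21})a_{31}.\end{aligned}$$

The five monomials in the last line are the weights of the five paths for $n=3$.

4.2. *The weighted gamma prior.* If $\rho(dz|u)=z^{-1}e^{-z/\beta(u)}\,dz$, then $\kappa_m(y)=(m-1)!\,[\beta(y)^{-1}+g_N(y)]^{-m}$. The factorial combines with the binomial coefficient in (4) to give the known weights

$$\phi(\mathbf S)=\prod_{\{j:m_j>0\}}\frac{(j-1-S_{j-1})!}{(j-S_j)!}\int_{T_j}^\infty\frac{\eta(dy)}{[\beta(y)^{-1}+g_N(y)]^{m_j}}.$$

**5. Proportional hazards.** Let item $i$ have covariates $\mathbf Z_i$ and hazard rate $\exp(\boldsymbol\theta^T\mathbf Z_i)\lambda(t|\mu)$, with $\boldsymbol\theta$ and $\mu$ independent a priori. For fixed $\boldsymbol\theta$, the likelihood is proportional to (3) with $g_N$ replaced by

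$$g_{N,\boldsymbol\theta}(u)=\sum_{i=1}^N\exp(\boldsymbol\theta^T\mathbf Z_i)\min(T_i,u).$$

By Remark 2.2, Theorem 2.1 with this replacement gives the posterior of $\mu$ given $\boldsymbol\theta$. This is Proposition 6.1 of [4].

## APPENDIX

Besides (2), we use two textbook facts.

($\star$) The Laplace functional of a random measure determines its law ([8], Proposition 13.2).

($\star\star$) *Mecke's formula* ([11]; [8], Theorem 4.1). If $\mathcal N$ is Poisson with $\sigma$-finite intensity $\nu$, and $G\ge0$ is measurable, then

$$\mathbb E\int G(v,\mathcal N)\,\mathcal N(dv)=\int\mathbb E\,G(v,\mathcal N+\delta_v)\,\nu(dv).$$

For finite $\nu$ of total mass $b$, both sides of ($\star\star$) equal $e^{-b}\sum_{k\ge1}\frac1{(k-1)!}\int G(v_1,\sum_{i\le k}\delta_{v_i})\,d\nu^{\otimes k}$. The general case follows by splitting the space into sets of finite measure and conditioning on $\mathcal N$ outside each one.

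Taking $v=(z,y)$ and $G=z\,\mathbb I(t<y)F(\mu)$ gives the only case we need. For measurable $F\ge0$,

$$\mathbb E[\lambda(t|\mu)F(\mu)]=\int_{y>t}z\;\mathbb E\,F(\mu+z\delta_y)\,\nu(dz,dy). \tag{8}$$

PROOF OF LEMMA 2.1. Since $P_0(x)=\mathcal L(h)$, (6) holds for $j=0$. Let $j\ge1$, and put

$$F(\mu)=e^{-\mu(h)}\prod_{i<j}\bigl(x+\lambda(T_i|\mu)\bigr).$$

Adding $z\delta_y$ to $\mu$ with $y>T_j$ increases $\mu(h)$ by $h(y)z$, and increases every $\lambda(T_i|\mu)$, $i<j$, by $z$. Hence $\mathbb E\,F(\mu+z\delta_y)=e^{-h(y)z}P_{j-1}(x+z)$. Applying (8) to $P_j(x)=\mathbb E[(x+\lambda(T_j|\mu))F(\mu)]$ gives

$$P_j(x)=xP_{j-1}(x)+\int_{y>T_j}z\,e^{-h(y)z}\,P_{j-1}(x+z)\,\nu(dz,dy). \tag{9}$$

Assume (6) for $j-1$. A sequence ending at $S_{j-1}=r$ contributes a multiple of $x^{j-1-r}$ to $P_{j-1}(x)$. By the binomial theorem,

$$z(x+z)^{j-1-r}=\sum_{s=r+1}^j\binom{j-1-r}{j-s}z^{s-r}x^{j-s}.$$

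The right side of (9) therefore replaces $x^{j-1-r}$ by

$$x^{j-r}+\sum_{s=r+1}^j\binom{j-1-r}{j-s}a_{j,s-r}(h)\,x^{j-s}=\sum_{s=r}^jw_j(r,s|h)\,x^{j-s}.$$

The values $s=r,\dots,j$ are exactly the admissible values of $S_j$, so (6) holds for $j$. All terms are nonnegative, so no integrability condition is needed. $\square$

PROOF OF THEOREM 2.1. Write $g=g_N$, and let $f:\mathcal R\to[0,\infty)$ be measurable. By Bayes' formula and (7),

$$\mathbb E[e^{-\mu(f)}|\mathbf T]=\frac{\mathcal L(g+f)}{\mathcal L(g)}\cdot\frac{\sum_{\mathbf S}\phi_{g+f}(\mathbf S)}{\sum_{\mathbf S}\phi_g(\mathbf S)}. \tag{10}$$

The product of the two denominators is the expectation of (3), so each is positive and finite.

By (2), the first ratio in (10) is

$$\exp\left[-\int(1-e^{-f(u)z})\,e^{-g(u)z}\,\nu(dz,du)\right]=\mathbb E\,e^{-\mu_N^*(f)}.$$

In the second ratio, paths with $\phi_g(\mathbf S)=0$ can be dropped, because $\phi_{g+f}\le\phi_g$. For any other path, $0<a_{j,m_j}(g)<\infty$ whenever $m_j>0$. Thus (5) is well defined, being the disintegration of the probability law

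$$\Pr\{Q_j\in dz,\,y_j\in dy\,|\,\mathbf S\}=\frac{\mathbb I(T_j<y)\,z^{m_j}e^{-g(y)z}\,\nu(dz,dy)}{a_{j,m_j}(g)}.$$

Under this law, $e^{-f(y_j)Q_j}$ has mean $a_{j,m_j}(g+f)/a_{j,m_j}(g)$. The second ratio in (10) is therefore

$$\sum_{\mathbf S:\,Z(\mathbf S)>0}Z(\mathbf S)\prod_{\{j:m_j>0\}}\frac{a_{j,m_j}(g+f)}{a_{j,m_j}(g)}=\mathbb E\exp\Biggl[-\sum_{\{j:m_j>0\}}f(y_j)Q_j\Biggr],$$

where the expectation is over steps (i) and (ii). So (10) is the Laplace functional of the independent sum in (iii), and ($\star$) completes the proof. $\square$

## REFERENCES

[1] Brunner, L. J. and Lo, A. Y. (1989). Bayes methods for a symmetric unimodal density and its mode. *Ann. Statist.* **17** 1550–1566.

[2] Chib, S. (1996). Calculating posterior distributions and modal estimates in Markov mixture models. *J. Econometrics* **75** 79–97.

[3] Dykstra, R. L. and Laud, P. (1981). A Bayesian nonparametric approach to reliability. *Ann. Statist.* **9** 356–367.

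[4] Ho, M.-W. (2006). A Bayes method for a monotone hazard rate via **S**-paths. *Ann. Statist.* **34** 820–836.

[5] Ho, M.-W. (2006). Bayesian nonparametric estimation of a unimodal density via two **S**-paths. arXiv:math/0609056.

[6] Ho, M.-W. (2007). A Bayes method for a bathtub failure rate via two **S**-paths. arXiv:0707.2257.

[7] James, L. F. (2005). Bayesian Poisson process partition calculus with an application to Bayesian Lévy moving averages. *Ann. Statist.* **33** 1771–1799.

[8] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[9] Lehner, F. (2003). Cumulants, lattice paths, and orthogonal polynomials. *Discrete Math.* **270** 177–191.

[10] Lo, A. Y. and Weng, C.-S. (1989). On a class of Bayesian nonparametric estimates. II. Hazard rate estimates. *Ann. Inst. Statist. Math.* **41** 227–245.

[11] Mecke, J. (1967). Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen. *Z. Wahrsch. Verw. Gebiete* **9** 36–58.
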